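\documentclass[fleqn,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\sJ}{\mathsf J}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{Soliton equations: approximation of all analytic solutions\\ via B\"acklund invariances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Carillo and Schiebold found a nonlocal M\"obius invariance of the KdV interacting soliton equation and, applying it to a constant, obtained a stationary solution. We prove that this invariance, alternated with the inversion $S\mapsto S^{-1}$, produces from a constant \emph{every} analytic solution as a limit. The result holds in the scalar case and for matrices of any size. The approximants are explicit rational solutions. With $4n+3$ M\"obius steps they match a given solution to order $2n$ in $x$, and they converge geometrically inside every bidisc about the base point on which that solution is regular. Via the B\"acklund chart, a Runge theorem follows for the matrix mKdV and KdV equations: a holomorphic solution on $X\times T$, with $T$ simply connected, is a locally uniform limit of rational solutions.
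\end{abstract}

\section{Introduction}

B\"acklund transformations carry invariances and solutions from one soliton equation to another. The B\"acklund chart of \cite{FC} joins the Korteweg--de Vries (KdV), modified KdV (mKdV) and KdV singularity manifold equations to Fuchssteiner's \emph{KdV interacting soliton} (int.sol.KdV) equation \cite{F}. Its non-Abelian version is given in \cite{CLS}. Along this chart, Carillo and Schiebold \cite{CS} transfer the M\"obius group to the scalar int.sol.KdV equation. From the constant solution $k$ they derive the solution $-1/(kx^2)$, and they observe that the method gives further solutions, also non-Abelian ones.

Here we determine how far the method reaches. By itself the M\"obius invariance leads from a constant only to stationary solutions. Together with inversion, it leads to a family of rational solutions which is dense among all analytic solutions. The approximation is global and needs no decay, periodicity, reality or smallness assumption.

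Several ingredients are known. In the scalar case, Weiss \cite{W} alternated M\"obius maps with $\varphi_x\mapsto1/\varphi_x$ to generate rational solutions, which correspond to those of Adler and Moser \cite{AM}. The description of B\"acklund transformations by loop groups, which underlies our algebraic step, is developed in \cite{SW,Sch,TU}. Three earlier results are close to our main theorem.
\begin{itemize}
\item The points which give rational solutions are dense in the Grassmannian of Segal and Wilson \cite{SW}. Solutions in their class are meromorphic on all of $\C^2$, whereas an analytic solution may have a natural boundary in $t$.
\item Domrin \cite{D} characterised local holomorphic solutions by the Gevrey class of their formal scattering data, and proved that they extend meromorphically in $x$. Shumkin \cite{Sh} proved this extension for the matrix KdV and mKdV equations. We take the idea of using Gevrey series from \cite{D}, and prove the estimates we need directly.
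\item Quaschner and Steneker \cite{QS} recently showed that finite jets of initial data are matched by finite-gap solutions, for a class of systems containing the scalar KdV equation.
\end{itemize}
We obtain convergence on the whole domain, for arbitrary holomorphic solutions and with rational approximants. To our knowledge this is new even for the scalar KdV equation.

Section \ref{s2} treats the int.sol.KdV equation. It gives higher invariances in closed form, the solutions they generate and the main result, Theorem \ref{main}. Section \ref{s3} transfers the result to the matrix mKdV and KdV equations. Section \ref{s4} lists open questions.

\section{The KdV interacting soliton equation}\label{s2}

The unknown $S$ is a complex $\mathsf d\times\mathsf d$ matrix, $\mathsf d\ge1$. We write $1$ for identity matrices and $|\cdot|$ for the operator norm. The int.sol.KdV equation \cite{CLS} is
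\begin{equation}\label{eq}
S_t=F(S)_x,\qquad F(S):=S_{xx}-\tfrac32S_xS^{-1}S_x .
\end{equation}
For $\mathsf d=1$ it is the equation $s_t=s_{xxx}-3s_xs_{xx}/s+\frac32s_x^3/s^2$ of \cite{CS}.

Solutions are meromorphic functions, or germs, of $(x,t)\in\C^2$ with $\det S\not\equiv0$. A solution is \emph{regular} where it is holomorphic and invertible. A \emph{potential} of $S$ is a meromorphic $\varphi$ such that
\[
\varphi_x=S,\qquad\varphi_t=F(S).
\]
It solves the singularity manifold equation $\varphi_t=F(\varphi_x)$ and plays the role of $D^{-1}s$ in \cite{CS}.

\subsection{Invariances}

We start with two elementary invariances. The first is the matrix form of the invariance of \cite{CS}, induced by the M\"obius invariance in \cite{CLS} (Fig.~\ref{chart}). The second is the matrix form of Weiss's map. We include a proof because its formulae are needed later.

\begin{proposition}\label{elem}
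Let $S$ be a solution with potential $\varphi$. Let $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in GL_{2\mathsf d}(\C)$ be such that $Q=C\varphi+D$ has $\det Q\not\equiv0$, and put $\widehat\varphi=(A\varphi+B)Q^{-1}$, $P=A-\widehat\varphi C$. Then
\[
{\rm I}:\ \widehat S=PSQ^{-1},\qquad\qquad{\rm J}:\ \widehat S=S^{-1}
\]
are solutions of \eqref{eq}. The first has the potential $\widehat\varphi$.
\end{proposition}

\begin{figure}[h]
\centering
$\begin{array}{ccc}
\boxed{\varphi_t=F(\varphi_x)}&\xrightarrow{\ S=\varphi_x\ }&\boxed{S_t=F(S)_x}\\[2mm]
\updownarrow\ \text{M\"obius}&&\updownarrow\ {\rm I}\\[1mm]
\boxed{\widehat\varphi_t=F(\widehat\varphi_x)}&\xrightarrow{\ \widehat S=\widehat\varphi_x\ }&\boxed{\widehat S_t=F(\widehat S)_x}
\end{array}$
\caption{The B\"acklund chart which induces I.}\label{chart}
\end{figure}

\begin{proof}
The identity
\begin{equation}\label{tri}
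\mat1{-\widehat\varphi}01\mat ABCD\mat1\varphi01=\mat P0CQ
\end{equation}
gives $\det P\not\equiv0$. With $Z=Q^{-1}C$ we have
\begin{equation}\label{diff}
d\widehat\varphi=P\,d\varphi\,Q^{-1},\quad dP=-P\,d\varphi\,Z,\quad d(Q^{-1})=-Z\,d\varphi\,Q^{-1},\quad dZ=-Z\,d\varphi\,Z .
\end{equation}
Hence
\begin{align*}
\widehat S_x&=P(S_x-2SZS)Q^{-1},\\
\widehat S_{xx}&=P(S_{xx}-3S_xZS-3SZS_x+6SZSZS)Q^{-1}.
\end{align*}
So $F(\widehat S)=PF(S)Q^{-1}=\widehat\varphi_t$. Since also $\widehat S=\widehat\varphi_x$, the claim on I follows.

For J, set
\[
\Lambda=\mat0S{S^{-1}}0,\qquad\Phi=\Lambda_{xx}+\tfrac32\Lambda\Lambda_x^2=\mat0{F(S)}{F(S^{-1})}0 .
\]
Write $\{\,,\}$ for the anticommutator. From $\Lambda^2=1$ we get $\{\Lambda,\Lambda_x\}=\{\Lambda,\Lambda_t\}=0$, $\{\Lambda,\Phi\}=\Lambda_x^2$ and $\{\Lambda_x,\Phi\}=(\Lambda_x^2)_x$. Thus $\Lambda_t-\Phi_x$ anticommutes with $\Lambda$. If its upper right block vanishes, so does its lower left block.
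\end{proof}

To follow long compositions of I and J we use a Lax pair of Heisenberg ferromagnet type \cite{T},
\begin{equation}\label{lax}
\Psi_x=k\Lambda\Psi,\qquad\Psi_t=(4k^3\Lambda+2k^2\Lambda\Lambda_x+k\Phi)\Psi .
\end{equation}
Since $[\Lambda,\Lambda\Lambda_x]=2\Lambda_x$ and $[\Lambda,\Phi]=2(\Lambda\Lambda_x)_x$, its compatibility condition is $\Lambda_t=\Phi_x$, that is, \eqref{eq}. Throughout, $z=1/k$.

A \emph{frame} of $S$ is a formal solution $\Psi=1+\sum_{j\ge1}\Psi_jk^j$ of \eqref{lax} with meromorphic coefficients, whose diagonal blocks are even in $k$ and whose off-diagonal blocks are odd. The upper right block of $\Psi_1$ is a potential of $S$. If $S$ is regular at the origin, the solution of \eqref{lax} with $\Psi(0,0)=1$ is a frame, called \emph{normalised}. Its coefficients are found by successive quadratures.

\begin{lemma}\label{gauge}
Let $\Psi$ be a frame of $S$. Let $\widehat S$ be obtained by {\rm I}, using the potential of this frame, or by {\rm J}. Then $\widehat\Psi=\Xi\Psi g^{-1}$ is a frame of $\widehat S$, where
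\[
{\rm I}:\ \ \Xi=\mat P0{-zC}Q,\ \ g=\mat A{-kB}{-zC}D;\qquad\quad{\rm J}:\ \ \Xi=g=\sJ:=\mat0110 .
\]
\end{lemma}

\begin{proof}
The case J is immediate. For I, let $p,q$ be the upper and lower blocks of a solution of \eqref{lax}. Then
\[
p_x=kSq,\qquad q_x=kS^{-1}p,\qquad p_t=-2k^2S_xS^{-1}p+\big(4k^2+F(S)S^{-1}\big)p_x .
\]
By \eqref{diff}, $\widehat p=Pp$ and $\widehat q=Qq-zCp$ satisfy the first two equations for $\widehat S$. They also satisfy the third, since both of its sides equal $P(p_t-F(S)Zp)$. By compatibility, the difference of the two sides of the time equation in \eqref{lax} solves the space equation. Its upper block vanishes, hence so does the lower one. Thus $\widehat\Psi$ solves \eqref{lax} for $\widehat S$.

Let $\Theta=\operatorname{diag}(-k,1)$. A solution $\Psi$ is a frame with potential $\varphi$ exactly when $\Theta^{-1}\Psi\Theta$ is a power series in $k^2$ with constant term $\left(\begin{smallmatrix}1&-\varphi\\0&1\end{smallmatrix}\right)$. Now $\Theta^{-1}\Xi\Theta=\left(\begin{smallmatrix}P&0\\C&Q\end{smallmatrix}\right)$ and $\Theta^{-1}g\Theta=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$. So \eqref{tri} shows that $\widehat\Psi$ is a frame with potential $\widehat\varphi$.
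\end{proof}

The \emph{Riccati series} of $S$ is the unique formal solution $m=\sum_{i\ge0}m_iz^i$ of
\begin{equation}\label{ric}
zm_x=S-mS^{-1}m,\qquad m_0=S .
\end{equation}
This is the equation satisfied by $pq^{-1}$. Its coefficients obey $2m_i=-(m_{i-1})_x-\sum_{0<l<i}m_lS^{-1}m_{i-l}$. In particular,
\begin{equation}\label{m12}
m_1=-\tfrac12S_x,\qquad m_2=\tfrac14S_{xx}-\tfrac18S_xS^{-1}S_x .
\end{equation}
In general $m_i$ is $(-\frac12)^i\partial_x^iS$ plus terms with lower derivatives. Hence $m_0,\dots,m_i$ at a point determine $S,\dots,\partial_x^iS$ there.

For $S$ regular at the origin we write $\mu(z)=m|_{x=t=0}$. The invariance J replaces $\mu$ by $\mu^{-1}$. The next proposition gives invariances with arbitrarily many matrix parameters, whose action on $\mu$ is almost as simple.

\begin{proposition}\label{high}
Let $S$ be regular at the origin, with normalised frame $\Psi$. For arbitrary matrices $b_1,\dots,b_n$ put
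\[
b=\sum_{j=1}^nb_jz^{2j-1},\qquad e(b)=\mat10b1,\qquad\Psi e(-b)\Psi^{-1}=\sum_lH_lk^l .
\]
Near the origin the block Toeplitz matrix $(H_{i-j})_{i,j=0}^{2n-1}$ is invertible. Let $\Xi_0$ be the upper left $2\mathsf d\times2\mathsf d$ block of its inverse. Then
\[
{\rm I}_b:\qquad\mat0{\widehat S}{\widehat S^{-1}}0=\Xi_0\mat0S{S^{-1}}0\Xi_0^{-1}
\]
defines a solution $\widehat S$ which is regular at the origin and satisfies
\begin{equation}\label{shift}
\widehat\mu^{-1}=\mu^{-1}+b .
\end{equation}
Moreover, $\widehat S$ is obtained from $S$ by $2n$ steps {\rm I} and $2n$ steps {\rm J}.
\end{proposition}

\begin{proof}
We use I only with $A=0$, $B=C=1$, and always with the potential of the frame supplied by Lemma \ref{gauge}. This step is
\[
S\mapsto-(\varphi+D)^{-1}S(\varphi+D)^{-1},\qquad g=g_D:=\mat0{-k}{-z}D .
\]
The intermediate solutions will be singular at the origin, so we must check that each step is defined. Say that $f$ has \emph{order} $j$ if $x^{-j}f(x,0)$ is holomorphic and invertible at $x=0$. We shall invert only matrices which have an order. Therefore all coefficients of all frames restrict to meromorphic germs on $t=0$.

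\emph{Raising.} Apply $n$ times the step with $D=0$ followed by J. The matrix $g$ of this pair of steps is $\tau=\sJ g_0=-\operatorname{diag}(z,k)$. If $p,q$ are the blocks in the second column of the frame, the pair acts by
\[
S\mapsto-\varphi S^{-1}\varphi,\qquad p\mapsto z^2p-z\varphi q,\qquad q\mapsto z\varphi^{-1}p .
\]
We claim that after $j$ pairs $S$ has order $2j$ and that, on $t=0$, the coefficients of $q$ are holomorphic at $x=0$ and those of $p$ vanish there. This holds for $j=0$. If it holds for $j$, then $p_x=kSq$ shows that the coefficients of $p$ are $O(x^{2j+1})$ and that $\varphi$ has order $2j+1$. So the next pair is defined, and the displayed formulae give the claim for $j+1$.

\emph{Lowering.} For $j=n,\dots,1$, apply J followed by the step with $D=-b_j$. If $S$ has order $2j$, the potential $\varphi$ of $S^{-1}$ has order $1-2j<0$, and so does $\varphi-b_j$. Hence the step is defined and its result has order $2j-2$.

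Let $\widehat S$ be the final solution. We have $g_{-b_j}\sJ=e(b_jz)\tau^{-1}$ and $\tau^{-1}e(f)\tau=e(z^2f)$. The product of all the matrices $g$ is therefore
\[
e(b_1z)\tau^{-1}\cdots e(b_nz)\tau^{-1}\,\tau^n=e(b).
\]
So $\widehat S$ has a frame $\widehat\Psi=\Xi\Psi e(-b)$, where $\Xi=\sum\Xi_iz^i$ is a polynomial with block diagonal constant term. Its degree is at most $2n-1$, because $\Xi=\widehat\Psi e(b)\Psi^{-1}$. From $\Xi\sum H_lk^l=\widehat\Psi\Psi^{-1}=1+O(k)$ we obtain
\[
(\Xi_0,\dots,\Xi_{2n-1})\,(H_{i-j})=(1,0,\dots,0).
\]
At the origin $\sum H_lk^l=e(-b)$, so the Toeplitz matrix is block triangular there with unit diagonal. Consequently $\Xi$ is holomorphic near the origin, $\Xi(0,0)=e(b)$, and $\Xi_0$ is the block in the statement.

The leading term of $\Xi_x+k\Xi\Lambda=k\widehat\Lambda\Xi$ gives $\widehat\Lambda=\Xi_0\Lambda\Xi_0^{-1}$. The same identity shows that $(\Xi^{11}m+\Xi^{12})(\Xi^{21}m+\Xi^{22})^{-1}$ solves \eqref{ric} for $\widehat S$, where $\Xi^{ij}$ are the four blocks of $\Xi$. At the origin this gives $\widehat\mu=\mu(b\mu+1)^{-1}$, which is \eqref{shift}.
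\end{proof}

\subsection{Admitted explicit solutions}

Let $\cR$ be the set of solutions obtained from $S=1$ by finitely many steps I and J.

\begin{proposition}\label{rat}
Every $S\in\cR$ is rational in $(x,t)$ and has a rational potential.
\end{proposition}

\begin{proof}
The frame $\exp\big((kx+4k^3t)\sJ\big)$ of $S=1$ has polynomial coefficients. Two potentials of a solution differ by a constant, which can be absorbed in the parameters of I. By Lemma \ref{gauge} and induction, every $S\in\cR$ has a frame with rational coefficients.
\end{proof}

\noindent{\bf Example 1.} Put $\theta=x^3/3-4t$. Two raising and two lowering pairs give
\[
1\ \longmapsto\ -x^2\ \longmapsto\ \theta^2/x^2\ \longmapsto\ -x^2(1+b_2\theta)^{-2}\ \longmapsto\ \Delta^{-1}(1+b_2\theta)^2\Delta^{-1},
\]
where
\[
\Delta=(1-4b_2t)^2-b_1x-\tfrac13(1-4b_2t)b_2x^3-\tfrac1{45}b_2^2x^6 .
\]
The successive matrices $\varphi+D$ are $x$, $-\theta$, $-1/\theta-b_2$ and $\Delta/x$. The very first step I gives the solution $-1/x^2$ of \cite{CS}. The last solution depends on time and on two matrices $b_1,b_2$, which need not commute.

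\medskip
We now attach a sequence in $\cR$ to any solution $S$ which is regular at the origin. Suppose first that $S(0,0)=1$. Split $\mu=\mu_{\rm ev}+\mu_{\rm odd}$ into its even and odd parts in $z$, and define the formal series
\begin{equation}\label{ab}
h=(\mu_{\rm ev}^{-1}+z^2)^{1/2},\qquad\alpha=\frac{h-1}z,\qquad\beta=\mu_{\rm odd}-(\alpha h-z)\mu_{\rm ev}.
\end{equation}
The root is given by the binomial series about $1$. The series $\alpha$ and $\beta$ are odd, and $h,\alpha,\mu_{\rm ev}$ commute. Since $(1+\alpha)(h-z)=1+\alpha h-z$ and $(h^2-z^2)^{-1}=\mu_{\rm ev}$, we find
\[
\mu=\beta+(1+\alpha)(h+z)^{-1}=\beta+\big(z+(1+\alpha)^{-1}\big)^{-1}.
\]
Let $\alpha_n,\beta_n$ be the truncations of $\alpha,\beta$ after the power $z^{2n-1}$, and set
\begin{equation}\label{Sn}
S_n={\rm J}\,{\rm I}_{\beta_n}\,{\rm J}\,{\rm I}_z\,{\rm J}\,{\rm I}_{\alpha_n}(1)\in\cR .
\end{equation}
By \eqref{shift}, the Riccati series of $S_n$ at the origin is
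\begin{equation}\label{mun}
\mu^{(n)}=\beta_n+(1+\alpha_n)(1+z+z\alpha_n)^{-1}=\mu+O(z^{2n+1}).
\end{equation}
If $S(0,0)=A\ne1$, we apply this construction to $A^{-1}S$ and multiply the result on the left by $A$. This is one more step I.

\subsection{Approximation of analytic solutions}

For domains $X,T\subset\C$ and $v\in\C$ let
\begin{equation}\label{Om}
\Omega=\{(x,t):\ x-vt\in X,\ t\in T\}.
\end{equation}
The main case is $v=0$; other values are needed in Section \ref{s3}. Locally uniform convergence of rational solutions includes the assertion that, on each compact set, all but finitely many of them are regular.

\begin{theorem}\label{main}
Let $S$ be a solution of \eqref{eq} which is regular on $\Omega$.
\begin{itemize}
\item[(a)] If $T$ is simply connected, then $S$ is a locally uniform limit on $\Omega$ of solutions in $\cR$.
\item[(b)] If $0\in X$ and $T=\{|t|<r_0\}$, $r_0\le\infty$, then the explicit sequence \eqref{Sn} converges to $S$ locally uniformly on $\Omega$. The solution $S_n$ requires at most $4n+3$ steps {\rm I}, and
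\[
\partial_x^i\partial_t^j(S_n-S)(0,0)=0\qquad\text{for }i+3j\le2n .
\]
If $\Omega$ contains the bidisc $|x|\le\rho_1$, $|t|\le\rho_2$, then for all large $n$ and all $0<\vartheta<1$
\[
|S_n-S|\le\vartheta^{2n+1}\qquad\text{on }|x|\le\vartheta\rho_1,\ |t|\le\vartheta^3\rho_2 .
\]
\end{itemize}
\end{theorem}

After a translation we may always assume that $0\in X$ and $0\in T$. The \emph{Cauchy data} of a solution are the restrictions of $S,S_x,S_{xx}$ to the line $x=vt$. The proof of the theorem rests on two lemmas. The first gives convergence of the Cauchy data, and the second propagates it in $x$.

\begin{lemma}\label{data}
Let $S$ be regular at the origin. Suppose that its Cauchy data extend holomorphically to $|t|<r_0$, with the first of them invertible. Then the Cauchy data of the solutions \eqref{Sn} converge to them locally uniformly on $|t|<r_0$.
\end{lemma}

\begin{proof}
We may assume $S(0,0)=1$. Fix $0<r'<r<r_0$ and $8r'<R'<R<8r$.

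\emph{Step 1: evolution of $m$.} The time equation in \eqref{lax} corresponds to the Riccati equation
\[
z^3m_t=4(S-mS^{-1}m)-2z(S_xS^{-1}m+mS^{-1}S_x)+z^2\big(F(S)-mF(S^{-1})m\big).
\]
The Riccati series satisfies it. Indeed, by compatibility the difference $\gamma$ of the two sides solves $z\gamma_x=-\gamma S^{-1}m-mS^{-1}\gamma$, and comparison of the lowest powers of $z$ gives $\gamma=0$.

Restrict everything to the line $x=vt$. Let $\delta=z^3\,d/dt$ along this line, and put $w=m-S$. We call $w$, $zS_x$, $z^2S_{xx}$ and $vz^2$ \emph{small factors}. Using \eqref{ric} and $F(S^{-1})=-S^{-1}(S_{xx}-\frac12S_xS^{-1}S_x)S^{-1}$, we obtain
\begin{equation}\label{ev1}
\delta m=-8w-4zS_x+2z^2S_{xx}+N .
\end{equation}
Here $N$ is a fixed noncommutative polynomial in $S^{-1}$ and the small factors, and each of its monomials contains at least two small factors.

Eliminating $S,S_x,S_{xx}$ by \eqref{m12} gives a closed equation, the same for all solutions:
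\begin{equation}\label{ev2}
\delta m=\cT(m),\qquad\cT(f)=-8\sum_{i\ge3}f_iz^i+N'(f).
\end{equation}
Now $N'$ is a polynomial in $f_0^{-1}$ and the small factors $f-f_0$, $f_1z$, $f_2z^2$, $vz^2$. Again each monomial contains at least two small factors.

\emph{Step 2: a family of Banach algebras.} For $M\ge1$, let $\cB(r,R,M)$ be the space of formal series $f=\sum_{i,j\ge0}f_{ij}z^it^j$ with
\[
\|f\|=\sum|f_{ij}|\,\omega_{ij}<\infty,\qquad\omega_{ij}=r^jR^{i/3}\frac{\Gamma(M+j)}{\Gamma(M+j+i/3)} .
\]
For $\nu>0$ the ratio $\Gamma(y+\nu)/\Gamma(y)$ increases to infinity with $y$. This has the following consequences.
\begin{itemize}
\item The weights are submultiplicative, so $\cB(r,R,M)$ is a Banach algebra.
\item The norm does not increase when $r$ or $R$ is decreased, or when $M$ is increased.
\item If $f$ has finite norm and vanishes at $z=0$, then $\|f\|\to0$ as $M\to\infty$, by dominated convergence.
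\end{itemize}
The norm of a series independent of $z$ does not depend on $M$. Finally,
\begin{equation}\label{wt}
(j+1)\,\omega_{i+3,j}=\frac Rr\,\frac{j+1}{M+j}\,\omega_{i,j+1},
\end{equation}
so $\delta$ is bounded, with $\|\delta\|\le R/r<8$.

\emph{Step 3: $m\in\cB(r,R,M)$ for large $M$.} The Cauchy data and $S^{-1}$ belong to this algebra. Write \eqref{ev1} as
\[
w=\tfrac18\big(-\delta w-\delta S-4zS_x+2z^2S_{xx}+N\big).
\]
Consider the right side as a function of $w$, on a ball about $0$ in the ideal of series vanishing at $z=0$. The Lipschitz constant of $N$ is as small as we wish if the ball is small and $M$ is large. The norm of the image of $0$ tends to $0$ as $M\to\infty$. Since $\|\delta\|/8\le R/(8r)<1$, the map is a contraction of the ball for large $M$. The equation determines the coefficients of $z,z^2,\dots$ recursively, so the fixed point is $m-S$.

\emph{Step 4: $\mu^{(n)}\to\mu$ in $\cB(r',R',M)$ for large $M$.} By Step 3, $\mu\in\cB(r,R,M)$. For large $M$ the norms of $\mu_{\rm ev}-1$ and $z^2$ are small, so $h$ in \eqref{ab} lies in the same algebra. Division by $z$ costs a factor $O(i^{1/3})$ in the $i$-th weight, which is absorbed by $(R'/R)^{i/3}$. Hence $\alpha,\beta\in\cB(r',R',M)$, and $\alpha_n\to\alpha$, $\beta_n\to\beta$ there. Increase $M$ until $\|z\|(1+\|\alpha\|)<1$. The claim then follows from \eqref{mun}.

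\emph{Step 5: stability.} We now work in $\cB(r',R',M)$. Let $\delta^{-1}$ send $z^{i+3}t^j$ to $z^it^{j+1}/(j+1)$ and annihilate the terms of degree less than three in $z$. By \eqref{ev2}, $m=\mu+\delta^{-1}\cT(m)$. Likewise the Riccati series $m^{(n)}$ of $S_n$, expanded at $t=0$, solves
\begin{equation}\label{fix}
f=\mu^{(n)}+\delta^{-1}\cT(f).
\end{equation}
It is the only formal solution, since \eqref{fix} determines the coefficients of $1,t,t^2,\dots$ recursively.

Choose $\varepsilon>0$ such that $\sigma:=(8+\varepsilon)(1+\varepsilon)r'/R'<1$. Let $f,\tilde f$ lie in a ball about $m$. Expand $N'(f)-N'(\tilde f)$ one factor at a time, using $f_0^{-1}-\tilde f_0^{-1}=-f_0^{-1}(f_0-\tilde f_0)\tilde f_0^{-1}$. The result is a sum of a fixed number of terms $u\,\pi(f-\tilde f)\,u'$. In each of them $\pi$ discards certain powers of $z$, and $u$ or $u'$ still contains a small factor. So $\sum\|u\|\|u'\|\le\varepsilon$ if the ball is small and $M$ is large.

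Fix such an $M$, and choose an integer $L$ with $(M+j)/(j+1)\le1+\varepsilon$ for $j\ge L$. Let $\|\cdot\|_*$ be the equivalent norm with weights $\omega_{ij}M^{-\min(j,L)}$. The extra factor is nonincreasing in $j$, so $\|ufu'\|_*\le\|u\|\|f\|_*\|u'\|$. Therefore
\[
\|\cT(f)-\cT(\tilde f)\|_*\le(8+\varepsilon)\|f-\tilde f\|_* .
\]
From \eqref{wt}, and from $(M+j)/(j+1)\le M$ for $j<L$, we get $\|\delta^{-1}\|_*\le(1+\varepsilon)r'/R'$.

Thus the right side of \eqref{fix} has Lipschitz constant at most $\sigma$ on a fixed $\|\cdot\|_*$-ball about $m$. It moves $m$ by $\mu^{(n)}-\mu$. By Step 4 it maps the ball into itself for large $n$. Its fixed point is $m^{(n)}$, and
\[
\|m^{(n)}-m\|_*\le(1-\sigma)^{-1}\|\mu^{(n)}-\mu\|_*\longrightarrow0 .
\]
In particular the coefficients of $1,z,z^2$ converge locally uniformly on $|t|<r'$. By \eqref{m12}, so do the Cauchy data. As $r'<r_0$ was arbitrary, the lemma is proved.
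\end{proof}

The second lemma applies also to the equations of Section \ref{s3}, for which ``regular'' just means holomorphic.

\begin{lemma}\label{prop}
Let $u$ be a regular solution on $\Omega$ of \eqref{eq}, \eqref{mkdv} or \eqref{kdv}. Let $u_n$ be rational solutions, each regular at some point of the line $x=vt$. If their Cauchy data converge to those of $u$ locally uniformly on $T$, then $u_n\to u$ locally uniformly on $\Omega$.
\end{lemma}

\begin{proof}
In the variables $y=x-vt$ and $t$, each equation has the Cauchy--Kovalevskaya form
\[
u_{yyy}=u_t-vu_y+f(u,u_y,u_{yy}),
\]
and each monomial of $f$ carries at most three derivatives. The substitution $(y,t)\to(y_1+\eta y,\,t_1+\eta^3t)$, $0<\eta\le1$, therefore keeps the coefficients bounded. It does not increase bounds on the Cauchy data.

Fix $(y_*,t_*)\in X\times T$. Take a path of length $\ell$ in $X$ from $0$ to $y_*$, and a closed disc in $T$ centred at $t_*$. On their product $u,u_y,u_{yy}$ are bounded, and so is $u^{-1}$ in the case \eqref{eq}.

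The domain of existence and the bounds in the Cauchy--Kovalevskaya theorem depend only on the radius of analyticity and on bounds for the data and the equation. Apply it to the rescaled equation, together with Montel's theorem and uniqueness. We obtain $c>0$, independent of $\eta$, with the following property. Suppose $y_1$ is on the path, the set $|t-t_1|\le\eta^3$ lies in the disc, and the data of $u_n$ on $y=y_1$ converge uniformly on this set to those of $u$. Then $u_n\to u$ uniformly on $|y-y_1|\le c\eta$, $|t-t_1|\le c\eta^3$. Here the local solutions coincide with the rational $u_n$ by the identity theorem.

So we can advance by $c\eta$ along the path while the radius of the disc decreases by $\eta^3$. The total decrease is at most $(\ell/(c\eta)+2)\eta^3$, which is less than the radius for small $\eta$. Hence $u_n\to u$ uniformly near $(y_*,t_*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
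(b) Convergence follows from Proposition \ref{rat} and Lemmas \ref{data} and \ref{prop}. By Proposition \ref{high}, the number of steps I is at most $2n+2+2n+1$.

By \eqref{mun}, the $x$-derivatives of $S_n$ and $S$ at the origin agree up to order $2n$. Through \eqref{eq}, these determine all derivatives $\partial_x^i\partial_t^j$ with $i+3j\le2n$. For large $n$ we have $|S_n-S|\le1$ on the bidisc. The function $\zeta\mapsto(S_n-S)(\zeta x,\zeta^3t)$ has a zero of order at least $2n+1$ at $\zeta=0$, so the Schwarz lemma gives the estimate.

(a) Let $(a_0,a_1,a_2)$ be the Cauchy data of $S$. By Runge's theorem, $a_0'a_0^{-1}$, $a_1$ and $a_2$ are locally uniform limits of polynomials on $T$. Solving the corresponding linear differential equations with initial value $a_0(0)$, we approximate $a_0$ by entire invertible matrices.

Each entire triple so obtained is the Cauchy data of a solution regular at the origin, by the Cauchy--Kovalevskaya theorem. By Lemma \ref{data} with $r_0=\infty$, it is a locally uniform limit on $\C$ of Cauchy data of solutions in $\cR$. A diagonal sequence in $\cR$ then has Cauchy data converging to $(a_0,a_1,a_2)$ locally uniformly on $T$. Lemma \ref{prop} completes the proof.
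\end{proof}

\section{Solutions of the matrix mKdV and KdV equations}\label{s3}

We now move along the B\"acklund chart to the equations
\begin{align}
V_t&=V_{xxx}-3\{V^2,V_x\},\label{mkdv}\\
U_t&=U_{xxx}+3\{U,U_x\}.\label{kdv}
\end{align}
The substitution $V\to{\rm i}V$ turns \eqref{mkdv} into the mKdV equation as written in \cite{CS}. The Miura map $U=-V_x-V^2$ sends solutions of \eqref{mkdv} to solutions of \eqref{kdv}, see \cite[Section 2]{CLS}. Equation \eqref{kdv} also has the Galilean invariance $U\mapsto\lambda+U(x+6\lambda t,t)$, $\lambda\in\C$.

\begin{theorem}\label{runge}
Let $\Omega$ be as in \eqref{Om}, with $T$ simply connected. Every holomorphic $\mathsf d\times\mathsf d$ solution of \eqref{mkdv} or \eqref{kdv} on $\Omega$ is a locally uniform limit of rational solutions of the same equation.
\end{theorem}

For matrices, the link between \eqref{eq} and \eqref{mkdv} involves a gauge transformation \cite{CLS}, so we must show that rationality is preserved. Put $W(V)=V_{xx}+[V,V_x]-2V^3$ and consider
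\begin{equation}\label{split}
G_x=VG,\quad G_t=W(V)G,\qquad\quad K_x=-VK,\quad K_t=W(-V)K .
\end{equation}
The compatibility condition of either pair is \eqref{mkdv}. We call $(K,G)$ a \emph{splitting} of $S=K^{-1}G$.

With $E=V_x-V^2$, the two space equations alone give
\[
S_x=2K^{-1}VG,\qquad F(S)=2K^{-1}EG,\qquad F(S)_x=K^{-1}\big(W(V)-W(-V)\big)G .
\]
Given the space equations, the two time equations are therefore equivalent to \eqref{eq} together with
\begin{equation}\label{sum}
G_tG^{-1}+K_tK^{-1}=2[V,E].
\end{equation}

\begin{lemma}\label{spl}
Every $S\in\cR$ has a rational splitting.
\end{lemma}

\begin{proof}
For $S=1$ take $K=G=1$. The step J exchanges $K$ and $G$ and changes the sign of $V$. For a step I put $\widehat K=KP^{-1}$, $\widehat G=GQ^{-1}$ and $Y=GZK^{-1}$. These are rational by Proposition \ref{rat}. Since $K\,d\varphi\,G^{-1}=dx+2E\,dt$, formulae \eqref{diff} give
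\begin{align*}
d\widehat G\,\widehat G^{-1}&=dG\,G^{-1}-Y(dx+2E\,dt),\\
d\widehat K\,\widehat K^{-1}&=dK\,K^{-1}+(dx+2E\,dt)Y .
\end{align*}
So the space equations hold with $\widehat V=V-Y$. From $Y_x=\{V,Y\}-Y^2$ we get $\widehat E=E$. The left side of \eqref{sum} becomes $2[V,E]-2[Y,E]=2[\widehat V,\widehat E]$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{runge}]
\emph{The mKdV equation.} By Lemma \ref{prop} we may replace $X$ by a disc about $0$, so that $\Omega$ is simply connected. Solve \eqref{split} with $K=G=1$ at the origin. Then $S=K^{-1}G$ is a regular solution of \eqref{eq} on $\Omega$. Take $S_n\in\cR$ converging to $S$, with rational splittings $(K_n,G_n)$.

For any splitting, with $\widetilde V=\frac12S^{-1}S_x=G^{-1}VG$,
\[
G_x=G\widetilde V,\qquad G_t=G\big(\widetilde V_{xx}+2[\widetilde V,\widetilde V_x]-2\widetilde V^3\big).
\]
The coefficients of this linear system depend only on $S$. Hence $G_n$ is holomorphic and invertible wherever $S_n$ is regular. Multiplying $K_n$ and $G_n$ on the left by a constant, we arrange $G_n(0,0)=1$. Then $G_n\to G$, and the rational solutions $(G_n)_xG_n^{-1}$ of \eqref{mkdv} converge to $V$.

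\emph{The KdV equation.} By Galilean invariance assume $v=0$. In view of Runge's theorem and Lemma \ref{prop}, it suffices to approximate polynomial Cauchy data, uniformly on a given disc $|t|\le r$, by the data of rational solutions. For this we construct a preimage under the Miura map which has no poles on the disc.

The disc lies in the interior of the sector $\Sigma=\{-2r+se^{{\rm i}\chi}:0\le s\le4r,\ |\chi|\le\pi/4\}$. Let $U$ be the solution with the given data near $\{0\}\times\Sigma$. For $\kappa\ge1$, solve the KdV Lax pair
\[
\psi_{xx}=(\kappa^2-U)\psi,\qquad\psi_t=(4\kappa^2+2U)\psi_x-U_x\psi
\]
with $\psi=1$, $\psi_x=\kappa$ at $(0,-2r)$. Then $V=\psi_x\psi^{-1}$ satisfies
\[
V_t=\{U_x,V\}-U_{xx}+(4\kappa^2+2U)(\kappa^2-U)-V(4\kappa^2+2U)V .
\]
On $x=0$ write $V=\kappa+f$. As long as $|f|\le1$, this reads $f_t=-8\kappa^3f+O(\kappa^2)$, uniformly on $\Sigma$. Integration along rays from the vertex, where $f=0$, gives $f=O(1/\kappa)$, because $\cos\chi\ge1/\sqrt2$. For large $\kappa$ the bound $|f|<1$ therefore persists on all of $\Sigma$, and $\psi(0,t)$ stays invertible.

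So $V$ is holomorphic near $\{0\}\times\{|t|\le r\}$, and $U=\kappa^2-V_x-V^2$. The Lax pair becomes $\psi_x=V\psi$, $\psi_t=(W(V)+6\kappa^2V)\psi$. Hence $V(x-6\kappa^2t,t)$ solves \eqref{mkdv} on a domain \eqref{Om} with $v=6\kappa^2$, whose $T$ is a disc containing $|t|\le r$. Approximate it by rational solutions $V_n$. Then
\[
U_n(x,t)=\kappa^2-\big((V_n)_x+V_n^2\big)(x+6\kappa^2t,t)
\]
are rational solutions of \eqref{kdv}, and their Cauchy data converge to those of $U$ on $|t|\le r$.
\end{proof}

\noindent{\bf Example 2.} For $\mathsf d=2$, even a polynomial solution of \eqref{eq} may be reached only in the limit. Let
\[
S=\mat{1+\xi^2}\xi\xi1,\qquad\xi=x-\tfrac32t .
\]
Then $(S^{-1}S_x)^2=1$, so $F(S)_x=-\frac32S_x=S_t$. By Theorem \ref{main}, $S_n\to S$ locally uniformly on $\C^2$.

On the other hand, a rational splitting has $\operatorname{tr}V=\frac12(\log\det S)_x$, so $\operatorname{tr}V_x\to0$ as $x\to\infty$ for generic $t$. The step I preserves $V_x-V^2$, and J preserves $V^2$. By induction, $\operatorname{tr}(S^{-1}S_x)^2=4\operatorname{tr}V^2\to0$ for every element of $\cR$. Thus the solution above is not in $\cR$.

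\medskip
\noindent{\bf Comments and observations:}
\begin{itemize}
\item A solution which is real-analytic and regular near a compact rectangle in $\mathbb R^2$ extends to a product of thin complex rectangles. It is therefore approximated on the whole rectangle, with all derivatives. This covers the matrix solitons and breathers of \cite{CS} on any rectangle free of their singularities.
\item The invariance J cannot be omitted. M\"obius maps form a group, so I alone leads from $S=1$ only to the stationary solutions $\big((Ax+B)(Cx+D)^{-1}\big)_x$.
\item The hypothesis on $T$ in Theorem \ref{main}(a) cannot be omitted, although $X$ is arbitrary. The Cauchy data $(1,0,1/t)$ define a regular solution on $X\times\{\frac12<|t|<2\}$ for a small disc $X$. It has $\oint F(S)\,dt=2\pi{\rm i}$ on the circle $x=0$, $|t|=1$. By Proposition \ref{rat}, this integral vanishes for every element of $\cR$ which is regular on the circle.
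\end{itemize}

\section{Conclusions and perspectives}\label{s4}

On the domains \eqref{Om} with $T$ simply connected, the M\"obius invariance of the int.sol.KdV equation and the inversion generate all regular solutions from a constant, up to closure. The B\"acklund chart turns this into an approximation theorem for the matrix mKdV and KdV equations.

Some questions remain open. Our proof uses analyticity and does not cover solutions which are merely smooth. It gives no information on convergence at the poles of a solution. Example 2 shows that the rational matrix solutions form more than one class under I and J, and we have not classified these classes. Finally, the B\"acklund chart extends to the hierarchies \cite{FC,CLS}. It is natural to expect Theorem \ref{main} to hold for the flow of order $2l+1$, with $i/3$ replaced by $i/(2l+1)$ in the weights of Lemma \ref{data}.

\end{document}
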